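\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\overset{\mathrm{Law}}{\longrightarrow}}
\newcommand{\ucp}{\overset{\mathrm{ucp}}{\longrightarrow}}

\begin{document}

\begin{center}
{\large\textbf{Limit theorems for weighted variations of fractional Brownian motion:\\ necessary and sufficient conditions on the weight}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} Let $B$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $\varphi$ be square integrable for the Gaussian measure, with Hermite rank $q\ge2$. We determine all the Borel functions $f$ for which the sums $\sum_k f(B_{k/n})\varphi\big(n^H(B_{(k+1)/n}-B_{k/n})\big)$ obey the central and non-central limit theorems known for smooth $f$. No regularity is needed. For $\frac1{2q}\le H\le1-\frac1{2q}$, the necessary and sufficient condition is $f\in L^2_{\rm loc}$. For the other values of $H$, it is that $\lambda^p|\{|f|>\lambda\}|\to0$ on every bounded interval, where $n^{1/p}$ is the normalization. The convergence holds at the level of processes. The rank $q=1$ is also treated.

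\medskip\noindent\textbf{Key words:} fractional Brownian motion, weighted variations, Breuer--Major theorem, Hermite process, maximal inequality.

\medskip\noindent\textbf{2020 Mathematics Subject Classification:} 60F05, 60F17, 60G22, 60H07.}

\section{Introduction}

The asymptotic behavior of a weighted variation depends on how the weight interacts with the increments that it multiplies. For fractional Brownian motion this interaction can produce derivatives of the weight in the limit, and it is usually analyzed under smoothness assumptions. The purpose of this paper is to find which assumption is really needed.

Let $B=(B_t)_{t\in[0,1]}$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and set $X_k=n^H(B_{(k+1)/n}-B_{k/n})$. Let $G$ be a standard Gaussian random variable, with law $\gamma$. We normalize the Hermite polynomials by $e^{tx-t^2/2}=\sum_jt^jH_j(x)$. We fix $\varphi\in L^2(\gamma)$ with Hermite rank $q\ge1$, that is,
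\[
\varphi=\sum_{j\ge q}c_jH_j,\qquad c_q\ne0,\qquad \|\varphi\|_\gamma^2=\sum_{j\ge q}\frac{c_j^2}{j!}<\infty .
\]
For a Borel function $f:\R\to\R$, we consider
\begin{equation}\label{V}
V_n(t)=V_n(f,\varphi)(t)=\sum_{k=0}^{\lfloor nt\rfloor-1}f(B_{k/n})\,\varphi(X_k),\qquad t\in[0,1].
\end{equation}

Let us first review the case of a smooth weight. Nourdin, Nualart and Tudor \cite[Theorem 1]{NNT} found the limit of $V_n(f,H_q)(1)$ along dyadic partitions, for $q\ge2$ and $H\ne\frac1{2q}$, when $f$ is of class $\mathscr C^{2q}$ and satisfies moment bounds. The critical value $H=\frac1{2q}$ was treated in \cite{BS,NR} for $q=2$, and by Nourdin and Nualart \cite{NN} for every $q\ge2$. Rates of convergence are given in \cite{MN}. Liu and Tindel \cite{LT} allowed weights which are controlled by $B$ in the sense of rough paths; see also Liu and Wang \cite{LW}. For $H<\frac12$, their weighted Breuer--Major theorem uses a control of order $\ell=\min(q,\lfloor\frac1{2H}\rfloor)+1$, which for $f(B)$ amounts to about $\ell$ derivatives of $f$. It also assumes that $\sum_jj^{2(\ell-1)}c_j^2/j!<\infty$.

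Irregular weights have been studied for the linear function $\varphi(x)=x$. F\"ollmer, Protter and Shiryaev \cite{FPS} constructed the covariation $[f(B),B]$ for $H=\frac12$ and $f\in L^2_{\rm loc}$. Yan, Chen and Liu \cite{YCL} obtained an analogue for $H<\frac12$ and $f$ in a weighted $L^2$ space. For $H>\frac12$, Riemann sums with discontinuous $f$ are considered by Yaskov \cite{Ya} and by Matsuda and Perkowski \cite{MP}. Finally, when there is no weight, the functional Breuer--Major theorem was proved in \cite{NN2} for $\varphi\in L^{2+\varepsilon}(\gamma)$, and recently for $\varphi\in L^2(\gamma)$ in \cite{MPZ,MZ,BH}.

In what follows we leave out the It\^o case $(q,H)=(1,\frac12)$. We set
\[
\theta=\min(H,1-H),\qquad \frac1p=\max\Big(\frac12,\,1-q\theta\Big),\qquad
a_n=\begin{cases}n^{1/p}&\text{if }H\ne1-\frac1{2q},\\ \sqrt{n\log n}&\text{if }H=1-\frac1{2q}.\end{cases}
\]
Thus $p=2$ if $\frac1{2q}\le H\le1-\frac1{2q}$, and $1<p<2$ otherwise. Consider the following condition on $f$:
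\[
(\mathbf I_p)\qquad
\begin{cases}
f\in L^2_{\rm loc}(\R)&\text{if }p=2,\\[2pt]
\displaystyle\lim_{\lambda\to\infty}\lambda^p\,\big|\{x\in[-K,K]:|f(x)|>\lambda\}\big|=0\ \text{ for all }K>0&\text{if }p<2.
\end{cases}
\]
It holds if $f\in L^p_{\rm loc}$, and it implies that $f\in L^r_{\rm loc}$ for $r<p$. We write $\rho(m)=\frac12(|m+1|^{2H}+|m-1|^{2H}-2|m|^{2H})$, and we denote by $W$ a standard Brownian motion independent of $B$. Convergence in law takes place in the Skorohod space, and ``ucp'' means uniformly on $[0,1]$ in probability. Our main result consists of the next two theorems.

\begin{theorem}\label{main}
Suppose that $f$ satisfies $(\mathbf I_p)$. Then the following holds as $n\to\infty$.
\begin{description}
\item[1.] If $H<\frac1{2q}$, then
\[
n^{qH-1}V_n\ \ucp\ \frac{(-1)^qc_q}{2^qq!}\int_0^\cdot f^{(q)}(B_s)\,ds .
\]
\item[2.] If $H=\frac1{2q}$, then, with $\sigma^2=\sum_{j\ge q}\frac{c_j^2}{j!}\sum_{m\in\Z}\rho(m)^j$,
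\[
\big(B,n^{-1/2}V_n\big)\ \law\ \Big(B,\ \sigma\int_0^\cdot f(B_s)\,dW_s+\frac{(-1)^qc_q}{2^qq!}\int_0^\cdot f^{(q)}(B_s)\,ds\Big).
\]
\item[3.] If $\frac1{2q}<H<1-\frac1{2q}$, then, with the same $\sigma$,
\[
\big(B,n^{-1/2}V_n\big)\ \law\ \Big(B,\ \sigma\int_0^\cdot f(B_s)\,dW_s\Big).
\]
\item[4.] If $H=1-\frac1{2q}$, then, with $\sigma^2=\frac{2c_q^2}{q!}H^q(2H-1)^q$,
\[
\big(B,(n\log n)^{-1/2}V_n\big)\ \law\ \Big(B,\ \sigma\int_0^\cdot f(B_s)\,dW_s\Big).
\]
\item[5.] If $H>1-\frac1{2q}$, then, with $Z$ the Hermite process of Definition \ref{dZ},
\[
n^{q(1-H)-1}V_n\ \ucp\ c_q\int_0^\cdot f(B_s)\,dZ_s .
\]
\end{description}
If $f\in L^2(\R)$, then in Cases 1 and 5 the supremum of the error tends to zero in $L^2(\Omega)$.
\end{theorem}

For smooth $f$, the integrals $\int_0^\cdot f^{(q)}(B_s)ds$ and $\int_0^\cdot f(B_s)dZ_s$ are Lebesgue and Young integrals. In general they are continuous processes, defined by continuous extension in $f$; see Section \ref{general}.

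\begin{theorem}\label{converse}
Let $f:\R\to\R$ be any Borel function. Each of the following assumptions implies $(\mathbf I_p)$.
\begin{description}
\item[1.] $q\ge2$, $p=2$, and the sequence of random variables $V_n(1)/a_n$ is tight.
\item[2.] $q\ge2$, $p<2$, and $V_n(1)/a_n$ converges in probability.
\item[3.] $q=1$, and $V_n/a_n$ converges ucp to a continuous process.
\end{description}
\end{theorem}

\noindent\textbf{Remark 1.} The setting of \cite[Theorem 1]{NNT} is $\varphi=H_q$, $t=1$, with $2^n$ in place of $n$. Theorems \ref{main} and \ref{converse} replace its $2q$ derivatives by a condition which cannot be weakened, for any $H$ and any $q\ge2$. For example, $f(x)=|x|^{-\alpha}\one_{\{x\neq0\}}$ is allowed if and only if $\alpha<1/p$. As $(\mathbf I_p)$ puts no restriction on the growth of $f$, moments need not exist, and this is why Cases 1 and 5 are stated in probability. For $p<2$, condition $(\mathbf I_p)$ has the form of the tail condition in the Kolmogorov--Feller weak law of large numbers.

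\medskip\noindent\textbf{Remark 2.} For $q=1$ we prove the converse for uniform convergence only, and not for convergence at a single time. We do not consider the general controlled weights of \cite{LT,LW}.

\medskip
For weighted power variations and Riemann sums we obtain the following.

\begin{corollary}\label{cor}
Let $f:\R\to\R$ be a Borel function.
\begin{enumerate}
\item Let $\kappa>0$ and $P_n=\sum_{k<n}f(B_{k/n})\big(|X_k|^\kappa-E|G|^\kappa\big)$.
\begin{itemize}
\item If $\frac14\le H<\frac34$, then $P_n/\sqrt n$ converges in law if and only if $f\in L^2_{\rm loc}$. The same holds for $P_n/\sqrt{n\log n}$ if $H=\frac34$.
\item If $H\notin[\frac14,\frac34]$, then $n^{-|2H-1|}P_n$ converges in probability if and only if $(\mathbf I_{1/|2H-1|})$ holds.
\end{itemize}
\item If $H>\frac12$, the Riemann sums $\sum_{k<\lfloor nt\rfloor}f(B_{k/n})(B_{(k+1)/n}-B_{k/n})$ converge ucp to a continuous process if and only if $(\mathbf I_{1/H})$ holds. The limit is then $\int_0^{B_t}f(x)dx$.
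\end{enumerate}
\end{corollary}

The main step towards Theorem \ref{main} is a maximal inequality for $V_n$ which involves only Lebesgue norms of $f$ (Proposition \ref{max}). Its proof starts with a Fourier computation, as is customary for local times and their derivatives \cite{JNP}. It continues with Gordin's martingale decomposition \cite{Go} and a conditioning on dyadic scales in the spirit of \cite{McL,PU}. The inequality reduces the problem to smooth weights, for which we adapt the block argument of \cite{NNT}. Theorem \ref{converse} is proved by resampling a small part of the noise.

\section{Preliminaries and notation}

We write $\|\cdot\|_\nu$ for the norm of $L^\nu(\Omega)$, $|x|_\infty=\sup_{t\in[0,1]}|x(t)|$ and $t_k=k/n$. The letters $c,C$ denote positive constants which do not depend on $n$ and may change from line to line. The sequence $(X_k)$ is stationary with covariance $\rho$, and $|\rho(m)|\le C|m|^{2H-2}$ for $m\ne0$.

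\begin{lemma}\label{cov}
Let $1\le k<l\le n$, $m=l-k$, $U=t_k^{-H}B_{t_k}$ and $U'=t_m^{-H}(B_{t_l}-B_{t_k})$. Then $|E(UU')|\le1-c$ and, if $l<n$,
\[
|E(UX_k)|\le Ck^{-\theta},\qquad|E(UX_l)|\le Cm^{H-1},\qquad|E(U'X_k)|+|E(U'X_l)|\le Cm^{-\theta}.
\]
\end{lemma}
\begin{proof}
With $x=m/k$ we have $E(UU')=((1+x)^{2H}-1-x^{2H})/(2x^H)$. This continuous function of $x$ tends to zero at $0$ and at $\infty$. It never equals $\pm1$, because $(U,U')$ is nondegenerate. The first and third bounds of the display follow from $\sum_{i=1}^k\rho(i)=\frac12((k+1)^{2H}-k^{2H}-1)=O(k^{H-\theta})$. Finally, $E(UX_l)=k^{-H}\sum_{i=m+1}^{m+k}\rho(i)$. The last sum is $O(km^{2H-2})$ if $k\le m$, and $O(k^{2H-1}+m^{2H-1})$ if $k>m$.
\end{proof}

\begin{lemma}\label{series}
If $\|\varphi\|_\gamma\le1$ and $c_j=0$ for $j<q$, then for all $x\ge0$ and $j\ge0$,
\[
\sum_{i\ge0}\frac{|c_{i+j}|}{i!\sqrt{j!}}\,x^i\le C\,2^{j/2}x^{(q-j)_+}e^{2x^2}.
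\]
\end{lemma}
\begin{proof}
We have $|c_{i+j}|\le\sqrt{(i+j)!}\le2^{(i+j)/2}\sqrt{i!j!}$, and only the indices $i\ge(q-j)_+$ contribute. It remains to note that $\sum_{i\geq0}y^i/\sqrt{i!}\le\sqrt2\,e^{y^2}$, by the Cauchy--Schwarz inequality.
\end{proof}

We next recall some facts from Malliavin calculus \cite{Nu}. Let $\mathfrak H$ be the Hilbert space associated with $B$, $D$ the derivative, $\delta^j$ the iterated divergence ($\delta^0$ is the identity), and $\|\cdot\|_{j,4}$ the norm of $\mathbb D^{j,4}$. With $h_k=n^H\one_{[t_k,t_{k+1}]}$ we have $j!H_j(X_k)=\delta^j(h_k^{\otimes j})$. For a smooth random variable $F$ (see \cite[Lemma 2.1]{NN}),
\begin{equation}\label{product}
F\,\delta^j(h_k^{\otimes j})=\sum_{i=0}^j\binom ji\delta^{j-i}\big(\langle D^iF,h_k^{\otimes i}\rangle\,h_k^{\otimes(j-i)}\big).
\end{equation}
Meyer's inequality states that $\|\delta^j(u)\|_4\le C\|u\|_{\mathbb D^{j,4}(\mathfrak H^{\otimes j})}$. Hypercontractivity states that $\|F\|_\nu\le(\nu-1)^{j/2}\|F\|_2$ for $\nu\ge2$ and $F$ in the $j$th chaos.

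Set $s_{n,j}=\sum_{|m|<n}|\rho(m)|^j$, with $s_{n,0}=2n-1$. Observe that $ns_{n,j}\le Ca_n^2$ for $j\ge q$, and that $s_{n,j}\le C$ if $H\le\frac12$ and $j\ge1$.

\begin{lemma}\label{meyer}
Let $w_k\in\mathbb D^{j,4}$ with $\|w_k\|_{j,4}\le1$, and let $\xi_k=\delta^j(w_kh_k^{\otimes j})$. For every interval $J\subset\{0,\dots,n-1\}$,
\[
\Big\|\sum_{k\in J}\xi_k\Big\|_4\le C\sqrt{|J|s_{n,j}},\qquad\text{and}\qquad\Big\|\max_{l\le n}\Big|\sum_{k<l}\xi_k\Big|\,\Big\|_4\le C\sqrt{ns_{n,j}} .
\]
\end{lemma}
\begin{proof}
Let $u=\sum_{k\in J}w_kh_k^{\otimes j}$. For $i\le j$, the squared Hilbert norm of $D^iu$ is $\sum_{k,l\in J}\rho(k-l)^j\langle D^iw_k,D^iw_l\rangle$, whose norm in $L^2(\Omega)$ is at most $C|J|s_{n,j}$. Meyer's inequality gives the first bound. Each interval $[0,l)$ is a union of dyadic intervals of distinct lengths. Hence the second norm is at most $C\sum_{2^i\le n}(n2^{-i})^{1/4}(2^is_{n,j})^{1/2}$.
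\end{proof}

Suppose that $H>1-\frac1{2q}$, and let $Z^n_t=n^{q(1-H)-1}V_n(1,H_q)(t)$. Then $q!\,E(Z^n_tZ^{n'}_t)$ is the integral of the $q$th power of the averages of $H(2H-1)|s-s'|^{2H-2}$ over the cells of a rectangular grid. This kernel belongs to $L^q([0,1]^2)$, so the integral converges as $n,n'\to\infty$. Thus $(Z^n_t)$ is a Cauchy sequence in $L^2(\Omega)$.

\begin{definition}\label{dZ}
As in \cite{NNT}, the Hermite process of order $q$ is given by $Z_t=\lim_nZ^n_t$.
\end{definition}

We have $E|Z_t-Z_s|^2=C|t-s|^{2-2q\theta}$. By hypercontractivity, $Z$ has a version which is H\"older continuous of some order larger than $\frac12$. If $q=1$, then $Z=B$.

Finally, we need the unweighted theorem for a polynomial $\varphi$:
\begin{equation}\label{unweighted}
\frac{V_n(1,\varphi)}{a_n}\ucp\begin{cases}0&\text{in Case 1,}\\c_qZ&\text{in Case 5,}\end{cases}
\qquad\quad\Big(B,\frac{V_n(1,\varphi)}{a_n}\Big)\law(B,\sigma W)\ \text{ in Cases 2--4.}
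\end{equation}
In Cases 2--4 we have $q\ge2$. The convergence of the finite dimensional distributions is then given by Breuer and Major \cite[Theorems 1 and 1$'$]{BM}, and it holds jointly with $B$ by Peccati and Tudor \cite{PT}. In Case 1 it follows from $s_{n,j}\le C$. In Case 5 it follows from Definition \ref{dZ} and from $ns_{n,j}=o(a_n^2)$ for $j>q$. In all cases, Lemma \ref{meyer} with $w_k=1$ gives tightness, and shows that $|V_n(1,\varphi)|_\infty/a_n$ is bounded in $L^4$.

\section{Proof of the main results}

\subsection{A maximal inequality}

We call an exponent $r$ \emph{admissible} if $r=2$, or if $p<2$, $1<r<2$ and
\begin{equation}\label{adm}
H\Big(\frac2r-1\Big)<\frac2p-1 .
\end{equation}
Every admissible exponent satisfies $H/r<1/p$. If $p<2$, then \eqref{adm} holds for $r=p$, so there are admissible exponents $r<p$. Set $Y_k=f(B_{t_k})\varphi(X_k)$ and $S_j=\sum_{1\le k<j}Y_k$. The omitted term $Y_0=f(0)\varphi(X_0)$ is bounded in $L^2$, and will always be negligible.

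\begin{proposition}\label{max}
Let $r$ be admissible. There is $C=C(H,q,r)$ such that, for all $n\ge2$, all $f\in L^2\cap L^r(\R)$ and all $\varphi\in L^2(\gamma)$ with Hermite rank at least $q$,
\[
\Big\|\max_{j\le n}|S_j|\Big\|_2\le C\|\varphi\|_\gamma\big(\sqrt n\,\|f\|_{L^2}+a_n\|f\|_{L^r}\big).
\]
\end{proposition}

\begin{proof}
We assume that $\|\varphi\|_\gamma\le1$. By Lemma \ref{cov} with $m=1$, the conditional variance of $B_{t_k}$ given $X_k$ is at least $ct_k^{2H}$. Hence
\begin{equation}\label{diag}
\|Y_k\|_2^2\le Ct_k^{-H}\|f\|_{L^2}^2\|\varphi\|_\gamma^2,\qquad\sum_{k=1}^{n-1}\|Y_k\|_2^2\le Cn\|f\|_{L^2}^2 .
\end{equation}
By density, we may therefore assume that $f\in\mathscr C_c^\infty$ and that $\varphi$ is a polynomial. Write $f(x)=\int\hat f(\xi)e^{\ii\xi x}d\xi$. If $r'$ is the conjugate exponent of $r$, then $\|\hat f\|_{L^{r'}}\le C\|f\|_{L^r}$ by the Hausdorff--Young inequality. H\"older's inequality then gives, for $t>0$,
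\begin{equation}\label{HY}
\sup_\eta\int|\hat f(\xi)|\,e^{-c(\xi+\eta)^2t^{2H}}d\xi\le Ct^{-H/r}\|f\|_{L^r}.
\end{equation}
Below, $m_0$ is a large integer depending only on $H,q,r$.

\medskip\emph{Step 1: the bound for $\|S_n\|_2$.} By \eqref{diag}, we can discard the terms $Y_k$ with $k<m_0$. In the expansion of the square, we can also discard the pairs $(k,l)$ with $|l-k|<m_0$. So let $k\ge m_0$ and $m=l-k\ge m_0$. For $\xi,\eta\in\R$, write
\[
\Gamma=\xi B_{t_k}+\eta B_{t_l}=uU+vU',\qquad u=(\xi+\eta)t_k^H,\quad v=\eta t_m^H,
\]
and put $x=E(\Gamma X_k)$, $y=E(\Gamma X_l)$ and $\beta=m^{H-1}+m^{-\theta}|v|$. Lemma \ref{cov} shows that
\begin{equation}\label{xy}
\begin{gathered}
E\Gamma^2\ge c(u^2+v^2),\qquad x^2+y^2\le Cm_0^{-2\theta}(u^2+v^2),\\
|x|\le C(k^{-\theta}|u|+\beta),\qquad|y|\le C(1+|u|)\beta,\qquad|\rho(m)|\le C\beta^2 .
\end{gathered}
\end{equation}
We compare coefficients in the identity
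$E(e^{\ii\Gamma}e^{sX_k-s^2/2}e^{tX_l-t^2/2})=e^{-E\Gamma^2/2+\ii sx+\ii ty+st\rho(m)}$, and obtain
\[
E\big(e^{\ii\Gamma}\varphi(X_k)\varphi(X_l)\big)=e^{-E\Gamma^2/2}\sum_{j\ge0}\frac{\rho(m)^j}{j!}\Big(\sum_{i\ge0}c_{i+j}\frac{(\ii x)^i}{i!}\Big)\Big(\sum_{i\ge0}c_{i+j}\frac{(\ii y)^i}{i!}\Big).
\]
For $m_0$ large we have $|\rho(m)|\le\frac14$. By Lemma \ref{series}, the series is then bounded by
\[
Ce^{2x^2+2y^2}\sum_{j\ge0}|2\rho(m)|^j|xy|^{(q-j)_+}\le Ce^{2x^2+2y^2}\big(|\rho(m)|+|xy|\big)^q .
\]
By \eqref{xy}, $|\rho(m)|+|xy|\le C(1+u^2)(\beta^2+k^{-\theta}\beta)$. Moreover $\beta\le m^{-\theta}(1+|v|)$. Taking $m_0$ large, and absorbing powers of $u$ and $v$ in the exponential, we arrive at
\begin{equation}\label{kernel}
|E(Y_kY_l)|\le C\iint|\hat f(\xi)\hat f(\eta)|\,\big(\beta^{2q}+(km)^{-q\theta}\big)\,e^{-c(u^2+v^2)}\,d\xi\,d\eta .
\end{equation}

For the term $(km)^{-q\theta}$, we apply \eqref{HY} first in $\xi$ and then in $\eta$. Since $-q\theta\le\frac1p-1$ and $H/r<1/p$, its sum over $k$ and $m$ is at most
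\[
C\|f\|_{L^r}^2\Big(\sum_{k\le n}k^{-q\theta}t_k^{-H/r}\Big)^2\le Cn^{2/p}\|f\|_{L^r}^2 .
\]

Consider now the term $\beta^{2q}$, and suppose first that $H\ne\frac1{2q}$. After decreasing $c$, we may replace $\beta^{2q}$ by $Cm^{-2q\theta}$. The inequalities of Young and H\"older give
\[
\iint|\hat f(\xi)\hat f(\eta)|e^{-c(u^2+v^2)}d\xi\,d\eta\le Ct_k^{-H}\|\hat f\|_{L^{r'}}\|\hat fe^{-cv^2}\|_{L^r}\le Ct_k^{-H}t_m^{-H(2/r-1)}\|f\|_{L^r}^2 .
\]
We have $\sum_kt_k^{-H}\le Cn$ and $\sum_{m\le n}m^{-2q\theta}t_m^{-H(2/r-1)}\le Ca_n^2/n$. The latter bound follows from \eqref{adm} if $p<2$, and is immediate in Cases 3 and 4, where $r=2$. So the total contribution is at most $Ca_n^2\|f\|_{L^r}^2$.

If $H=\frac1{2q}$, this argument would lose a logarithm, and we sum over $m$ first. Here $r=2$, $q\ge2$ and $m^{-2q\theta}|v|^{2q}=|\eta|^{2q}/n$. Therefore, uniformly in $\eta$,
\[
\sum_{m\ge1}\beta^{2q}e^{-cv^2}\le C\sum_{m\ge1}m^{1-2q}+C|\eta|^{2q}\int_0^\infty e^{-c\eta^2s^{2H}}ds\le C .
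\]
As $\iint|\hat f(\xi)\hat f(\eta)|e^{-cu^2}d\xi\,d\eta\le Ct_k^{-H}\|f\|_{L^2}^2$, the contribution is at most $Cn\|f\|^2_{L^2}$. We have proved that
\begin{equation}\label{var}
\|S_n\|_2\le C\big(\sqrt n\|f\|_{L^2}+a_n\|f\|_{L^r}\big).
\end{equation}

\emph{Step 2: conditional expectations.} The statement depends only on the law of $B$, so we may use the Mandelbrot--Van Ness representation
\[
n^HB_{t_k}=c_H\int_\R\big((k-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)dw_s .
\]
Let $\F_j$ be generated by the increments of the Brownian motion $w$ before time $j$. Fix $\nu\ge2$ such that $\frac1\nu+\frac Hr<\frac1p$. We claim that, for $j\ge1$ and $m=l-j\ge m_0$,
\begin{equation}\label{cond}
\|E(Y_l|\F_j)\|_\nu\le Cm^{-q\theta}t_m^{-H/r}\|f\|_{L^r}.
\end{equation}
Set $\tilde B=B_{t_l}-E(B_{t_l}|\F_j)$, $\mu=E(X_l|\F_j)$, $\tau=\|\mu\|_2$ and $\chi=E(\tilde BX_l)$. The representation gives $E\tilde B^2=ct_m^{2H}$ and $\tau^2\le C\int_m^\infty s^{2H-3}ds\le Cm^{-2\theta}$. Moreover $\chi=E\big((B_{t_l}-B_{t_j})(X_l-\mu)\big)$, so that $|\chi|\le Cm^{-\theta}t_m^H$ by Lemma \ref{cov}. Now
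\[
E\big(e^{\ii\xi\tilde B}e^{tX_l-t^2/2}\,\big|\,\F_j\big)=e^{-\xi^2E\tilde B^2/2}\,e^{t\mu-t^2\tau^2/2}\,e^{\ii t\xi\chi}.
\]
The coefficient of $t^d$ in the middle factor belongs to the $d$th chaos, and its $L^\nu$ norm is at most $(\tau\sqrt\nu)^d/\sqrt{d!}$. We compare coefficients again and use Lemma \ref{series}. With $v=\xi t_m^H$ and $m_0$ large, this gives
\begin{align*}
\big\|E\big(e^{\ii\xi B_{t_l}}\varphi(X_l)\big|\F_j\big)\big\|_\nu
&\le e^{-cv^2}\sum_{d\ge0}(\tau\sqrt\nu)^d\sum_{i\ge0}\frac{|c_{i+d}|}{i!\sqrt{d!}}|\xi\chi|^i\\
&\le C\big(\tau+|\xi\chi|\big)^qe^{2\xi^2\chi^2-cv^2}\le Cm^{-q\theta}e^{-cv^2/2}.
\end{align*}
Integrating against $|\hat f(\xi)|$ and using \eqref{HY}, we obtain \eqref{cond}.

\medskip\emph{Step 3: the maximum.} For $1\le j\le n$, the variable $S_j$ is $\F_j$-measurable, so
\[
S_j=E(S_n|\F_j)-\sum_{l=j}^{n-1}E(Y_l|\F_j).
\]
The maximum of the first term is controlled by Doob's inequality and \eqref{var}. The part of the sum with $l-j<m_0$ is bounded by $m_0\big(\sum_l\max_j|E(Y_l|\F_j)|^2\big)^{1/2}$. By Doob's inequality and \eqref{diag}, this has $L^2$ norm at most $C\sqrt n\|f\|_{L^2}$.

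We split the rest of the sum into the ranges $m\le l-j<2m$, where $m=2^im_0\le n$. For such an $m$ and $m<l<n$, let $Y^*_l=\max_{1\le j\le l-m}|E(Y_l|\F_j)|$. By Doob's inequality, $\|Y_l^*\|_\nu$ obeys the bound \eqref{cond}. Divide $\{m+1,\dots,n-1\}$ into at most $n/m$ consecutive blocks $J$ of length $m$, the last one being possibly shorter. For every $j$, the range of $l$ meets at most two blocks. The contribution of this range is thus bounded, uniformly in $j$, by $2\max_J\sum_{l\in J}Y_l^*$. The $L^\nu$ norm of this variable is at most
\[
C\Big(\frac nm\Big)^{1/\nu}m^{1-q\theta}t_m^{-H/r}\|f\|_{L^r}\le Cn^{1/p}\Big(\frac mn\Big)^{\frac1p-\frac1\nu-\frac Hr}\|f\|_{L^r}.
\]
The last exponent is positive, so the sum over the dyadic values of $m$ is at most $Ca_n\|f\|_{L^r}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for a smooth weight}\label{smooth}

In this subsection $f\in\mathscr C_c^\infty$, $\varphi$ is a polynomial, and constants may depend on both. Fix an integer $M\ge1$, let $u_k=\lfloor Mt_k\rfloor/M$, and define $V_n^M$ by replacing $f(B_{t_k})$ by $f(B_{u_k})$ in \eqref{V}. Let $\Lambda(t)=\frac{(-1)^qc_q}{2^qq!}\int_0^tf^{(q)}(B_s)ds$ in Cases 1 and 2, and $\Lambda=0$ otherwise. We will show that
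\begin{equation}\label{blocks}
\limsup_{n\to\infty}\big\|\,|a_n^{-1}(V_n-V_n^M)-\Lambda|_\infty\big\|_4\le CM^{-e},
\end{equation}
where $e=H$ if $H\le\frac12$, $e=2H-1$ if $H>\frac12$, and $C$ does not depend on $M$.

Set
\[
\alpha_{u,k}=E(B_uX_k)=\tfrac12n^H\big(t_{k+1}^{2H}-t_k^{2H}-|t_{k+1}-u|^{2H}+|t_k-u|^{2H}\big).
\]
By \eqref{product}, for $j\ge q$,
\[
\big(f(B_{t_k})-f(B_{u_k})\big)H_j(X_k)=\frac1{j!}\sum_{i=0}^j\binom ji\delta^{j-i}\big(w_{k,i}\,h_k^{\otimes(j-i)}\big),
\]
where $w_{k,i}=\alpha_{t_k,k}^if^{(i)}(B_{t_k})-\alpha_{u_k,k}^if^{(i)}(B_{u_k})$. Note that $\|f^{(i)}(B_{t_k})-f^{(i)}(B_{u_k})\|_{j,4}\le CM^{-H}$. By Lemma \ref{meyer}, the terms with $i=0$ contribute at most $CM^{-H}\sqrt{ns_{n,j}}\le CM^{-e}a_n$. For the terms with $i\ge1$ we distinguish two cases.

\medskip\emph{Case $H>\frac12$.} The derivative of $x\mapsto|x|^{2H}$ is bounded and $(2H-1)$-H\"older on $[-1,1]$. Hence $|\alpha_{u,k}|\le Cn^{-\theta}$ and $|\alpha_{t_k,k}-\alpha_{u_k,k}|\le Cn^{-\theta}M^{-e}$, so that $\|w_{k,i}\|_{j,4}\le Cn^{-i\theta}M^{-e}$. In addition,
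\[
n^{-2i\theta}s_{n,j-i}\le C\sum_{m=1}^nm^{-2j\theta}\le Ca_n^2/n .
\]
By Lemma \ref{meyer}, each of these terms contributes at most $CM^{-e}a_n$.

\medskip\emph{Case $H\le\frac12$.} If $H=\frac12$, then $w_{k,i}=0$ for $i\ge1$. If $H<\frac12$, then $|\alpha_{u,k}|\le n^{-H}$, and $\sum_k|\alpha_{u,k}|\le Cn^H$ because $t\mapsto|t-u|^{2H}$ has bounded variation. The terms with $1\le i<j$ contribute $O(n^{1/2-H})=o(a_n)$, by Lemma \ref{meyer}. For $i=j$, we have $\sum_k|\alpha_{u_k,k}|^j\le CMn^H=o(a_n)$. Moreover $n^H\alpha_{t_k,k}=\frac12((k+1)^{2H}-k^{2H}-1)$ does not depend on $n$ and tends to $-\frac12$. Therefore
\[
\frac1{j!}\sum_{k<\lfloor nt\rfloor}\alpha_{t_k,k}^jf^{(j)}(B_{t_k})=n^{1-jH}\Big(\frac{(-1)^j}{2^jj!}\int_0^tf^{(j)}(B_s)ds+o(1)\Big),
\]
where $o(1)$ is bounded and tends to zero uniformly in $t$, almost surely. Finally, $n^{1-jH}=a_n$ if $j=q$ and $H\le\frac1{2q}$, and $n^{1-jH}=o(a_n)$ otherwise. This proves \eqref{blocks}.

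\medskip
By \eqref{unweighted}, as $n\to\infty$, the process $V_n^M/a_n$ converges in the required sense to the Riemann sum of $f(B)$, with step $1/M$, against $0$, $\sigma W$ or $c_qZ$. As $M\to\infty$, these Riemann sums converge ucp to the corresponding It\^o or Young integral. Together with \eqref{blocks}, this gives the five convergences. By \eqref{blocks} with $M=1$, the sequence $|V_n|_\infty/a_n$ is bounded in $L^4$. So in Cases 1 and 5 the convergence also holds in $L^2$.\qed

\subsection{Proof of Theorem \ref{main} in the general case}\label{general}

\emph{Step 1: definition of the limits.} For $f\in\mathscr C_c^\infty$, let $\J(f)=\int_0^\cdot f^{(q)}(B_s)ds$ in Cases 1 and 2, and $\J(f)=\int_0^\cdot f(B_s)dZ_s$ in Case 5. By Doob's inequality,
\begin{equation}\label{ito}
E\Big|\int_0^\cdot f(B_s)dW_s\Big|_\infty^2\le4\int_0^1Ef(B_s)^2ds\le C\|f\|_{L^2}^2 .
\end{equation}
We let $n\to\infty$ in Proposition \ref{max} with $\varphi=H_q$, using Section \ref{smooth} and Fatou's lemma. In Cases 1 and 5 we have $\sqrt n=o(a_n)$, and in Case 2 we use \eqref{ito}. We obtain, for every admissible $r$,
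\begin{equation}\label{Jbound}
\big\|\,|\J(f)|_\infty\big\|_2\le C\|f\|_{L^r}.
\end{equation}
Thus $\J$ extends to a bounded linear map from $L^r(\R)$ to $L^2(\Omega;\mathscr C([0,1]))$, and the extensions for different $r$ agree. If $f$ vanishes on $[-K,K]$, it is a limit in $L^r$ of smooth functions with the same property. Hence $\J(f)=0$ almost surely on $\Omega_K=\{|B|_\infty\le K\}$. We can therefore define $\J(f)$ for $f\in L^r_{\rm loc}$ by setting $\J(f)=\J(f\one_{[-K,K]})$ on $\Omega_K$. This covers every $f$ which satisfies $(\mathbf I_p)$.

On $\Omega_K$, the sums and their claimed limits do not change if $f$ is replaced by $f\one_{[-K,K]}$. Since $P(\Omega_K)\to1$, it suffices to prove the theorem for $f\in L^2(\R)$ and, when $p<2$, for compactly supported $f$ satisfying $(\mathbf I_p)$.

\medskip\emph{Step 2: $f\in L^2(\R)$.} Let $g\in\mathscr C_c^\infty$ and $\varphi_Q=\sum_{j\le Q}c_jH_j$, with $Q\ge q$. Proposition \ref{max} with $r=2$ gives
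\[
\limsup_{n\to\infty}a_n^{-1}\big\|\,|V_n(f,\varphi)-V_n(g,\varphi_Q)|_\infty\big\|_2\le C\big(\|f-g\|_{L^2}\|\varphi\|_\gamma+\|g\|_{L^2}\|\varphi-\varphi_Q\|_\gamma\big).
\]
The theorem holds for $(g,\varphi_Q)$. As $g\to f$ in $L^2$ and $Q\to\infty$, the corresponding limits converge to the claimed limit for $(f,\varphi)$. This follows from \eqref{ito}, \eqref{Jbound} and the convergence of the series defining $\sigma^2$. Hence the theorem holds for $(f,\varphi)$, with convergence in $L^2$ in Cases 1 and 5.

\medskip\emph{Step 3: $p<2$.} Let $f$ have compact support and satisfy $(\mathbf I_p)$. Choose an admissible $r<p$, so that $f\in L^r$. Let $g\in\mathscr C_c^\infty$, $h=f-g$ and $h_n=h\one_{\{|h|\le a_n\}}$. Then $\lambda^p|\{|h|>\lambda\}|\to0$ and $a_n^p=n$. It follows that
\[
P\big(h(B_{t_k})\ne h_n(B_{t_k})\text{ for some }1\le k<n\big)\le C\sum_{k=1}^{n-1}t_k^{-H}\,|\{|h|>a_n\}|\longrightarrow0
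\]
and, since $p<2$,
\[
\frac n{a_n^2}\|h_n\|_{L^2}^2\le a_n^{p-2}\int_0^{a_n}2\lambda\,|\{|h|>\lambda\}|\,d\lambda\longrightarrow0 .
\]
Proposition \ref{max}, applied to $h_n$, now gives for every $\varepsilon>0$
\[
\limsup_{n\to\infty}P\big(|V_n(f,\varphi)-V_n(g,\varphi)|_\infty>\varepsilon a_n\big)\le C\varepsilon^{-2}\|\varphi\|_\gamma^2\|f-g\|_{L^r}^2 .
\]
The theorem holds for $g$ by Step 2. We conclude by letting $g\to f$ in $L^r$ and using \eqref{Jbound}.\qed

\subsection{Proof of Theorem \ref{converse}}

We begin with a decomposition of the noise. The spectral density of $(X_k)_{k\in\Z}$ satisfies $g_H(\omega)\ge c|\omega|^{1-2H}$ on $[-\pi,\pi]$. Let $\psi:\Z\to\R$ have finite support, with
\begin{equation}\label{psi}
\sum_j\psi(j)=0,\qquad\Big|\sum_j\psi(j)e^{\ii j\omega}\Big|^2\le C_0|\omega|^{1-2H}.
\end{equation}
For some $\varepsilon=\varepsilon(C_0,H)>0$, we can then realize the law of the increments as
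\begin{equation}\label{dec}
X_k=X_k'+X_k''+\varepsilon\sum_j\psi(k-j)\zeta_j,\qquad B_{t_k}=n^{-H}\sum_{0\le l<k}X_l .
\end{equation}
Here $X'$, $X''$ and $\zeta$ are independent stationary centered Gaussian sequences, $X'$ has spectral density $g_H/2$, and the $\zeta_j$ are independent and standard. We will replace some of the $\zeta_j$ by independent copies. Because $\sum\psi=0$, this modifies the path only locally.

For an integer $1\le L\le n/10$, let $\K$ be the set of multiples of $2L$ in $[n/2,n-L]$. Its cardinality lies between $n/(10L)$ and $n/L$. For $k\in\K$, let $\Xi_k$ be a vector of linear combinations of $X_k,\dots,X_{k+L-1}$, of the $\zeta_j$, and of independent copies of the $\zeta_j$. We assume that the law of $\Xi_k$ does not depend on $k$.

\begin{lemma}\label{second}
Let $\Psi(x,z)$ be a Borel function with values in $[0,1]$. Suppose that $\int_{-K}^K\Psi(x,z)dx\ge\lambda$ for all $z$ in a set $A$ with $P(\Xi_k\in A)\ge\pi_0>0$. Then, with $y=n\lambda/L$,
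\[
P\Big(\sum_{k\in\K}\Psi(B_{t_k},\Xi_k)\ge cy\Big)\ge c\min(1,y),
\]
where $c>0$ depends only on $H$, $K$ and $\pi_0$.
\end{lemma}
\begin{proof}
By decreasing $\Psi$, we may assume that it vanishes for $|x|>K$ and that $\int\Psi(x,z)dx=\lambda\one_A(z)$. Let $J$ be an interval of integers. By the spectral representation, the Gaussian space of $X'$ contains a variable $\Theta_J$ such that $E(\Theta_JX_k)=\one_J(k)$ for all $k$, and
\[
E\Theta_J^2\le C\int_{-\pi}^\pi\min(|J|,|\omega|^{-1})^2|\omega|^{2H-1}d\omega\le C|J|^{2-2H}.
\]
If $J\subset[0,l)$, then $E(\Theta_JB_{t_l})=n^{-H}|J|$. By the Cauchy--Schwarz inequality, the conditional variance of $B_{t_l}$, given Gaussian variables orthogonal to $\Theta_J$, is thus at least $c(|J|/n)^{2H}$. For $k<l$ in $\K$, we use this with $J=[0,k)$ and with $J=[k+L,l)$, and get
\[
\mathrm{Var}(B_{t_k}|\Xi_k,\Xi_l)\ge c,\qquad\mathrm{Var}(B_{t_l}|B_{t_k},\Xi_k,\Xi_l)\ge c\,t_{l-k}^{2H}.
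\]
In the same way, $c\le\mathrm{Var}(B_{t_k}|\Xi_k)\le1$ for every $k\in\K$.

Let $\Psi_k=\Psi(B_{t_k},\Xi_k)$. Bounding the conditional densities from above gives $E\Psi_k\le C\lambda$ and $E(\Psi_k\Psi_l)\le C\lambda^2t_{l-k}^{-H}$. Hence $E(\sum\Psi_k)^2\le C(y+y^2)$. On the other hand, $E(B_{t_k}|\Xi_k)$ has variance at most one. So with probability at least $\pi_0/2$ we have both $\Xi_k\in A$ and $|E(B_{t_k}|\Xi_k)|\le\sqrt{2/\pi_0}$. On this event the conditional density of $B_{t_k}$ is bounded below on $[-K,K]$. Therefore $E\sum\Psi_k\ge cy$, and the Paley--Zygmund inequality concludes the proof.
\end{proof}

We will also use the following consequence of the Paley--Zygmund inequality for Rademacher sums. If the law of a vector $(T_k)$ is invariant under a change of sign of any one coordinate, then
\begin{equation}\label{sym}
P\Big(\sum T_k^2>2x^2\Big)\le12\,P\Big(\Big|\sum T_k\Big|>x\Big),\qquad x>0 .
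\end{equation}

\medskip\emph{Step 1: resampling single points, for $q\ge2$.} Take $\psi=\one_{\{-1\}}-\one_{\{0\}}$ and $L=2$. The last term of $X_k$ in \eqref{dec} is $\varepsilon(\zeta_{k+1}-\zeta_k)$, and $Y_k$ depends on $\zeta$ only through $\zeta_0,\zeta_k,\zeta_{k+1}$. For $k\in\K$, take independent versions $\zeta_k^0=\zeta_k$, $\zeta_k^1$ of $\zeta_k$, and $\zeta_{k+1}^0=\zeta_{k+1}$, $\zeta^1_{k+1}$, $\zeta^2_{k+1}$ of $\zeta_{k+1}$. A superscript $ij$ indicates that $\zeta_k^i$ and $\zeta_{k+1}^j$ are used for all $k\in\K$.

Under assumption 1, the differences $(V_n^{0j}(1)-V_n^{1j}(1))/a_n$ are tight. Under assumption 2, they tend to zero in probability. Indeed, let $\delta>0$. The limit of $V_n(1)/a_n$ is a measurable function of $B$, so there is a bounded Lipschitz function $\Phi$ on $\mathscr C([0,1])$ such that, for large $n$,
\[
P\big(|V_n(1)/a_n-\Phi(B^{(n)})|>\delta\big)<\delta ,
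\]
where $B^{(n)}$ is the polygonal interpolation of $(B_{t_k})$. This is a property of the law of $(B_{t_k})$, so it holds for every version. Two versions of $B^{(n)}$ differ uniformly by $O(n^{-H}\sqrt{\log n})$ in probability, and our claim follows.

We have $V_n^{0j}(1)-V_n^{1j}(1)=\sum_{k\in\K}T_k^j$, with
\begin{equation}\label{system}
T_k^j=R_k+f(B_{t_k})\varphi(X_k^{0j})-f(B_{t_k}^{10})\varphi(X_k^{1j}),\qquad j=0,1,2,
\end{equation}
where $R_k=Y_{k-1}^{0j}-Y_{k-1}^{1j}$ does not depend on $j$. Exchanging $\zeta_k^0$ and $\zeta_k^1$ changes the sign of $T_k^j$ and leaves $T_l^j$ unchanged for $l\ne k$. By \eqref{sym}, the sequence $a_n^{-2}\sum_{j,k}(T_k^j)^2$ is tight under assumption 1, and tends to zero in probability under assumption 2.

The difference $X_k^{1j}-X_k^{0j}=\varepsilon(\zeta_k^0-\zeta_k^1)$ does not depend on $j$. Let
\[
\Xi_k=\big(X_k^{00},X_k^{01},X_k^{02},\varepsilon(\zeta_k^0-\zeta_k^1)\big).
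\]
This Gaussian vector is nondegenerate, and its law depends neither on $k$ nor on $n$. We view \eqref{system} as a linear system in $(R_k,f(B_{t_k}),-f(B_{t_k}^{10}))$. When $\Xi_k=(z_0,z_1,z_2,h)$, its matrix has rows $(1,\varphi(z_j),\varphi(z_j+h))$.

This matrix is invertible on a set of positive measure. To see it, note that $E(G\varphi(G+h))=\sum_{j\ge1}c_jh^{j-1}/(j-1)!$ is a nonzero entire function of $h$, so it is nonzero for almost every $h$. On the other hand $EG=E(G\varphi(G))=0$, since $q\ge2$, and $\varphi$ is not constant. So for almost every $h$ the functions $1$, $\varphi$ and $\varphi(\cdot+h)$ are linearly independent modulo null sets, and the assertion follows from Fubini's theorem.

There is thus a fixed set $A\subset\R^4$ of positive measure on which the inverse matrix is bounded. Consequently $f(B_{t_k})^2\one_A(\Xi_k)\le C\sum_j(T_k^j)^2$. We apply Lemma \ref{second} to $\Psi(x,z)=\min(1,f(x)^2/a_n^2)\one_A(z)$, and conclude that for every $K$,
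\begin{equation}\label{nec}
n\int_{-K}^K\min\Big(1,\frac{f(x)^2}{a_n^2}\Big)dx=\begin{cases}O(1)&\text{under assumption 1,}\\o(1)&\text{under assumption 2.}\end{cases}
\end{equation}
If $p<2$, then $a_n^p=n$, and \eqref{nec} gives $(\mathbf I_p)$. In Cases 2 and 3 we have $a_n^2=n$, and \eqref{nec} gives $f\in L^2_{\rm loc}$ by monotone convergence.

\medskip\emph{Step 2: resampling blocks, for $H=1-\frac1{2q}$.} In this case \eqref{nec} falls short by a logarithm, but it does imply that $f\in L^{3/2}_{\rm loc}$. We recover the logarithm by resampling many scales at once. Recall that $\theta=\frac1{2q}$. Let $N=\lfloor n^{1/12}\rfloor$, $L=3N$, and
\[
\psi(j)=j^{-\theta-1/2}\quad(1\le j\le N),\qquad\psi(j)=-\frac1N\sum_{i=1}^Ni^{-\theta-1/2}\quad(N<j\le2N),
\]
with $\psi=0$ elsewhere. Splitting at $j=1/|\omega|$ and summing by parts shows that the first part of $\psi$ has a Fourier transform $O(|\omega|^{\theta-1/2})$. That of the second part is $O(N^{-\theta-1/2}\min(N,|\omega|^{-1}))$, which is also $O(|\omega|^{\theta-1/2})$. So \eqref{psi} holds uniformly in $N$.

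For every $k\in\K$, replace $(\zeta_j)_{k\le j<k+N}$ by an independent copy, and mark the resulting objects with a tilde. This changes $X_l$ only in the windows $k\le l<k+L$, and does not change the sum of the $X_l$ over a window. With $\Xi_k=(X_l,\tilde X_l)_{k\le l<k+L}$, we get $V_n(1)-\tilde V_n(1)=\sum_{k\in\K}T(B_{t_k},\Xi_k)$, where
\[
T(x,\Xi_k)=\sum_{l=k}^{k+L-1}\Big[f\Big(x+n^{-H}\sum_{k\le i<l}X_i\Big)\varphi(X_l)-f\Big(x+n^{-H}\sum_{k\le i<l}\tilde X_i\Big)\varphi(\tilde X_l)\Big].
\]
Exchanging one block of $\zeta$ with its copy changes the sign of one term only. By \eqref{sym},
\begin{equation}\label{tight}
\text{the sequence }\ a_n^{-2}\sum_{k\in\K}T(B_{t_k},\Xi_k)^2\ \text{ is tight.}
\end{equation}

We first bound from below the unweighted difference $\Delta=\sum_{l=k}^{k+L-1}(\varphi(X_l)-\varphi(\tilde X_l))$. Let $\Delta_q$ be its projection on the $q$th chaos. Since $\sum|\rho|^{q+1}<\infty$, we have $E(\Delta-\Delta_q)^2\le CN$. Put $F_l=\varepsilon\sum_{k\le j<k+N}\psi(l-j)\zeta_j$. The variables $\tilde X_l$ are independent of $(\zeta_j)_{k\le j<k+N}$, so conditioning on this vector gives
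\[
E\Delta_q^2\ge\frac{c_q^2}{q!}\sum_{l,l'=k}^{k+L-1}E(F_lF_{l'})^q .
\]
The negative values of $\psi$ are $O(N^{-\theta-1/2})$, and $\sum|\psi|\le CN^{1/2-\theta}$. Thus $E(F_lF_{l'})\ge-CN^{-2\theta}$, and every term of the double sum is at least $-C/N$. For $k+N/2\le l<k+N$ and $1\le m\le N/4$, only positive values of $\psi$ occur, and
\[
E(F_lF_{l-m})\ge\varepsilon^2\sum_{i=1}^m\psi(i)\psi(i+m)\ge cm^{-2\theta}.
\]
Since $2q\theta=1$, it follows that $E\Delta_q^2\ge cN\log N$ for large $n$. Let $A$ be the set of values of $\Xi_k$ for which
\[
\Delta^2\ge cN\log N\qquad\text{and}\qquad\sum_{l=k}^{k+L-1}\big(|X_l|+|\tilde X_l|+|\varphi(X_l)|+|\varphi(\tilde X_l)|\big)\le N^2 .
\]
Hypercontractivity and the inequalities of Paley--Zygmund and Markov show that, if $c$ is small enough, then $P(\Xi_k\in A)\ge\pi_0>0$ for all large $n$.

Now fix $g\in\mathscr C_c^\infty(-K,K)$ with $\|g\|_{L^2}=1$ and $\int fg\ne0$. For $z\in A$, write $T=T(\cdot,z)$. The shifts of $f$ which occur in $T$ are at most $N^2n^{-H}\le1$, and $y\mapsto\int f(x+y)g(x)dx$ is Lipschitz on $[-1,1]$. Also $\|T\|_{L^{3/2}(-K,K)}\le C_fN^2$. Hence
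\[
\Big|\int Tg-\Delta\int fg\Big|\le C_{f,g}N^4n^{-H}\le C_{f,g},\qquad\int_{\{|T|>a_n\}}|Tg|\le C_{f,g}\,a_n^{-1/2}N^3\le C_{f,g}.
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\int_{-K}^K\min(T^2,a_n^2)\,dx\Big)^{1/2}\ge|\Delta|\,\Big|\int fg\Big|-2C_{f,g}.
\]
So for $n$ large enough, depending on $g$, Lemma \ref{second} applies to $\Psi=\min(1,T^2/a_n^2)$ with $\lambda=c\,a_n^{-2}N\log N\,(\int fg)^2$. This gives $y\ge c(\int fg)^2$, where $c$ does not depend on $g$. In view of \eqref{tight}, the integrals $\int fg$ are bounded uniformly in $g$. Therefore $f\in L^2(-K,K)$.

\medskip\emph{Step 3: the case $q=1$.} Here $p<2$, and assumption 3 implies that $\max_k|Y_k|/a_n\to0$ in probability. Choose $\delta>0$ such that $A=\{|\varphi|>\delta\}$ has positive measure. We apply Lemma \ref{second} with $\psi=0$, $L=1$, $\Xi_k=X_k$ and $\Psi(x,z)=\one_{\{|f(x)|>a_n\}}\one_A(z)$. It gives
\[
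P\big(\max_k|Y_k|>\delta a_n\big)\ge c\min\big(1,\ n\,|\{x\in[-K,K]:|f(x)|>a_n\}|\big).
\]
Since $a_n^p=n$, condition $(\mathbf I_p)$ follows.\qed

\subsection{Proof of Corollary \ref{cor}}

The function $\varphi(x)=|x|^\kappa-E|G|^\kappa$ is even and centered, with $c_2=E(|G|^\kappa(G^2-1))=\kappa E|G|^\kappa\ne0$. So $q=2$ and $1-q\theta=|2H-1|$, and the first point follows from Theorems \ref{main} and \ref{converse}. For the second point take $\varphi=H_1$, so that $1/p=H$ and $Z=B$. For smooth $f$ we have $\int_0^tf(B_s)dB_s=\int_0^{B_t}f(x)dx$, and this identity extends to $f\in L^r_{\rm loc}$ by \eqref{Jbound} and localization.\qed

\begin{thebibliography}{99}\small

\bibitem{BH} S. Ben Hariz (2026). A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

\bibitem{BM} P. Breuer and P. Major (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} \textbf{13}, 425--441.

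\bibitem{BS} K. Burdzy and J. Swanson (2010). A change of variable formula with It\^o correction term. \emph{Ann. Probab.} \textbf{38}, 1817--1869.

\bibitem{FPS} H. F\"ollmer, P. Protter and A. N. Shiryaev (1995). Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli} \textbf{1}, 149--169.

\bibitem{Go} M. I. Gordin (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10}, 1174--1176.

\bibitem{JNP} A. Jaramillo, I. Nourdin and G. Peccati (2019). Approximation of fractional local times: zero energy and derivatives. arXiv:1903.08683.

\bibitem{LT} Y. Liu and S. Tindel (2020). Discrete rough paths and limit theorems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56}, 1730--1774.

\bibitem{LW} Y. Liu and X. Wang (2023). Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions. arXiv:2309.03629.

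\bibitem{MN} N. Ma and D. Nualart (2018). Rate of convergence for the weighted Hermite variations of the fractional Brownian motion. arXiv:1811.02610.

\bibitem{MPZ} P. Mansanarez, G. Poly and G. Zheng (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

\bibitem{MP} T. Matsuda and N. Perkowski (2022). An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. arXiv:2206.01686.

\bibitem{McL} D. L. McLeish (1975). A maximal inequality and dependent strong laws. \emph{Ann. Probab.} \textbf{3}, 829--839.

\bibitem{MZ} D. Milesis and G. Zheng (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.

\bibitem{NN} I. Nourdin and D. Nualart (2010). Central limit theorems for multiple Skorokhod integrals. \emph{J. Theoret. Probab.} \textbf{23}, 39--64.

\bibitem{NN2} I. Nourdin and D. Nualart (2020). The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} \textbf{176}, 203--218.

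\bibitem{NNT} I. Nourdin, D. Nualart and C. A. Tudor (2010). Central and non-central limit theorems for weighted power variations of fractional Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46}, 1055--1079.

\bibitem{NR} I. Nourdin and A. R\'eveillac (2009). Asymptotic behavior of weighted quadratic variations of fractional Brownian motion: the critical case $H=1/4$. \emph{Ann. Probab.} \textbf{37}, 2200--2230.

\bibitem{Nu} D. Nualart (2006). \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer.

\bibitem{PT} G. Peccati and C. A. Tudor (2005). Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. \textbf{1857}, 247--262.

\bibitem{PU} M. Peligrad and S. Utev (2005). A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.} \textbf{33}, 798--815.

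\bibitem{YCL} L. Yan, C. Chen and J. Liu (2011). The generalized quadratic covariation for fractional Brownian motion with Hurst index less than $1/2$. arXiv:1106.2302.

\bibitem{Ya} P. Yaskov (2015). The existence of Riemann--Stieltjes integrals with applications to fractional Brownian motion. arXiv:1511.02715.

\end{thebibliography}

\end{document}
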